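\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\conf}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cl}[1]{\lceil #1\rceil}
\newcommand{\one}{\mathbf{1}}
\newcommand{\race}{\mathrm{race}}
\newcommand{\TOW}{\mathrm{TOW}}

\title{Poorman Discrete-Bidding Games Are Computationally Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{poorman discrete-bidding game}, two players with integer budgets bid for the right to move a token on a finite graph, and winning bids go to the bank. The \emph{threshold budget} $T_v(B)$ is the least budget with which Player~1 can force the token from $v$ to his target when Player~2 holds $B$. Thresholds are known to be eventually periodic on acyclic graphs, while on graphs with cycles they have been observed to behave erratically. We determine what replaces periodicity. In every game, the increments of $T_v$ are produced by a finite automaton that rereads its own output near the positions $\alpha B$, for finitely many algebraic speeds $\alpha<1$. Conversely, every such automaton with rational speeds is simulated by a game, step for step. It follows that threshold budgets simulate Turing machines. It is undecidable whether $T_v(B)=B-1$ for all $B\ge1$, and whether $T_v$ is eventually periodic. There is a single game whose thresholds are PSPACE-complete to compute from $B$ in binary, and no fixed game is harder.
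\end{abstract}

\section{Introduction}

In a \emph{bidding game}~\cite{LLPU,LLPSU}, two players move a token on a finite directed graph, and each move is sold to the higher bidder. Player~1 tries to bring the token to a target, and Player~2 tries to stop him. The winning bid goes to the opponent under the \emph{Richman} rule and to the bank under the \emph{poorman} rule. Bids are either real numbers or, in \emph{discrete} bidding~\cite{DP}, integers. Poorman discrete bidding is the variant closest to an actual sequence of first-price auctions. Its study was begun by Avni, Meggendorfer, Sadhukhan, Tkadlec and \v{Z}ikeli\'c~\cite{AMSTZ}.

With real bids, a vertex $v$ is summarized by one number, its \emph{threshold ratio} $t_v$. With integer bids it takes a function $T_v$, which gives the budget that Player~1 needs against each budget $B$ of Player~2. Avni et al.\ proved that on acyclic graphs $T_v$ is \emph{eventually periodic}: there are $a\ge1$ and $c$ with $T_v(B+a)=T_v(B)+c$ for all large $B$. For graphs with cycles they examined the tug-of-war game $\TOW(n)$, played on an undirected path with $n$ inner vertices. They found thresholds involving the golden ratio in $\TOW(2)$, the threshold $B-1$ in the middle of $\TOW(3)$, and no pattern in $\TOW(4)$ up to $B=10^6$. They judged a general closed form unlikely.

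This leaves a basic question. Which functions can be thresholds, and can we recognize the simple ones from the graph? We show that thresholds always have a finite description, and that this description is a universal model of computation. The computation takes place entirely in the rounding error $T_v(B)-t_vB$.

\begin{example}\label{ex:double}
Ties are won by Player~1, and a configuration lists the vertex and the two budgets. Let $u$ be a vertex with $T_u(B)\in\{B-1,B-2\}$ for all $B\ge1$. Say that $u$ \emph{accepts} $n$ if Player~1 wins from $\conf{u,n-1,n+1}$. Let $e$ be the middle vertex of $\TOW(3)$. Add a vertex $u'$ with edges to $u$ and the target, a vertex $e'$ with edges to $e$ and a losing sink, and a vertex $d$ with edges to $u'$ and $e'$.

Consider $\conf{d,2n-1,2n+1}$. If Player~1 bids less than $n$, then Player~2 bids $n$ and wins from $e'$. So he bids $n$ and moves to $u'$. There Player~2 must beat his remaining $n-1$ chips, and the play reaches $\conf{u,n-1,n+1}$. In fact, $d$ accepts exactly the doubles of the numbers that $u$ accepts. Feeding gadgets of this kind back into themselves gives, for instance, a vertex $v$ that accepts exactly the powers of two:
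\begin{center}
\begin{tabular}{cccccccccccc}
$B$&0&1&2&3&4&5&6&7&8&9&10\\\midrule
$T_v(B)$&0&0&\textbf{0}&\textbf{1}&3&\textbf{3}&5&6&7&\textbf{7}&9
\end{tabular}
\end{center}
\end{example}

\paragraph{Related models.}
Universal computation is known in heap games, by work of Fink~\cite{Fink} and of Larsson and W\"astlund~\cite{LW}. Those constructions use three or more heaps and a purpose-built set of moves. Here there are two counters, every affordable bid is legal, and a larger budget never hurts. Our sequences generalize automatic sequences~\cite{AllSh}. They are related to the self-generating words of Endrullis and Hendriks~\cite{EH} and to the equations over sets of numbers of Je\.z and Okhotin~\cite{JO}, both of which have undecidable properties. Finite-state heads that trail at fixed speeds appear in~\cite{HLLL}.

\subsubsection*{Our Contribution}

\paragraph{A finite description of thresholds.}
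A \emph{look-back sequence} is produced by a finite rule that computes the $n$-th letter from the last few letters and from the letters near $\alpha_1n,\dots,\alpha_kn$, for fixed \emph{speeds} $\alpha_i\in(0,1)$. The case $k=0$ gives the eventually periodic sequences. We prove that in every game the increments $T_v(B+1)-T_v(B)$ form a look-back sequence (Theorem~\ref{thm:lookback}).

\paragraph{Universality.}
Our main result is a converse (Theorem~\ref{thm:main}). For a set $A$ of positive integers, there is a game with rational threshold ratios in which
\[
T_v(n+1)=n-\one_A(n)\qquad\text{for all }n\ge0
\]
if and only if $\one_A$ is a look-back sequence with rational speeds. All but one of the vertices in our games have at most two successors.

\paragraph{Closed forms and undecidability.}
Every Turing machine is simulated by a game, with step $L$ visible at budget $3^{L+1}$ (Theorem~\ref{thm:TM}). Hence it is $\Pi^0_1$-complete to decide whether a vertex has the same thresholds as the middle of $\TOW(3)$, and $\Sigma^0_2$-complete to decide eventual periodicity. We also show that some thresholds have no formula made of real constants, sums, products and floors.

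\paragraph{Complexity.}
The algorithms of~\cite{AMSTZ} are exponential in the length of $B$. We construct \emph{one} two-player game in which computing $T_v(B)$ is PSPACE-complete (Theorem~\ref{thm:pspace}). For comparison, two-player Richman discrete-bidding games are in $\mathrm{NP}\cap\mathrm{coNP}$~\cite{AS}, and the PSPACE-hardness result of Avni and Murra~\cite{AM} concerns multi-player games that vary with the input. Every fixed poorman game is solvable in polynomial space, and each $\TOW(n)$ in polynomial time. We also refute the conjecture of~\cite{AMSTZ} that Player~1 can win within $O(\log B)$ turns.

\section{Preliminaries}

We use the model of~\cite{AMSTZ}. A game is a finite directed graph $(V,E)$ with a \emph{target} $t$ and a \emph{sink} $s$, at which the play stops. The other vertices are \emph{inner}, and each has a path to $t$ and a path to $s$. We write $V^\circ$ for the set of inner vertices and $N(v)$ for the successors of $v$.

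In a configuration $\conf{v,B_1,B_2}$ the players simultaneously submit integer bids $0\le b_i\le B_i$. If $b_1\ge b_2$, then Player~1 pays $b_1$ to the bank and moves the token along an edge. Otherwise Player~2 pays $b_2$ and moves it. Player~1 \emph{wins} from a configuration if he has a pure strategy that forces a visit to $t$. If he has none, then Player~2 has a pure strategy that prevents it~\cite{AMSTZ}.

\begin{definition}[Threshold budgets]
For $B\in\N=\{0,1,\dots\}$, let $T_v(B)$ be the least $B_1$ such that Player~1 wins from $\conf{v,B_1,B}$. For $x\ge1$, let $m_v(x)$ be the greatest $y$ such that he wins from $\conf{v,x-1,y}$. We put $T_t=0$, $T_s=\infty$, $m_t=\infty$ and $m_s=-1$.
\end{definition}

Both functions are nondecreasing, and $m_v\ge0$ for inner $v$. We write $T(B)$ for the vector $(T_v(B))_{v\in V^\circ}$.

Only finitely many configurations are reachable from a given one, so a winning Player~1 can win within a bounded number of turns. He wins within $i+1$ turns from $\conf{v,B_1,B_2}$, for inner $v$, exactly when he has a bid $b\le B_1$ such that
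\begin{itemize}
\item he wins within $i$ turns from $\conf{u,B_1-b,B_2}$ for some $u\in N(v)$, and
\item if $b<B_2$, he wins within $i$ turns from $\conf{u,B_1,B_2-b-1}$ for all $u\in N(v)$.
\end{itemize}
Reading this along the two axes gives two recurrences, the first of which is from~\cite{AMSTZ}:
\begin{align}
T_v(B)&=\min_{0\le b\le B}\max\{b+T_v^-(B),\ T_v^+(B-b-1)\},\label{eq:T}\\
m_v(x)&=\max_{0\le b<x}\min\{m_v^\uparrow(x-b),\ m_v^\downarrow(x)+b+1\}.\label{eq:m}
\end{align}
Here $T_v^-$ and $T_v^+$ are the pointwise minimum and maximum of $T_u$ over $u\in N(v)$, with $T_v^+(-1)=0$. Likewise $m_v^\downarrow$ and $m_v^\uparrow$ are the minimum and maximum of $m_u$. The $i$-turn values arise by iterating these monotone equations from $\infty$ and from $-1$. Hence $T$ is the greatest solution of~\eqref{eq:T} and $m$ is the least solution of~\eqref{eq:m}, also when the equations are restricted to an initial interval of budgets.

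We need two closed forms from~\cite{AMSTZ}. In $\race(a,c)$, Player~1 must win $a$ biddings before Player~2 wins $c$ biddings. Its root has $T(B)=a\fl{B/c}$, that is, $m(x)=c\cl{x/a}-1$. The middle vertex $e$ of $\TOW(3)$ has $T_e(B)=B-1$ for $B\ge1$, that is, $m_e(x)=x$.

\section{Threshold Budgets for Games on General Graphs}\label{sec:general}

This section gives a finite description of the thresholds of an arbitrary game. The game is fixed, and all constants may depend on it.

\subsection{Relating Discrete and Continuous Thresholds}

The continuous game is governed by the following equations~\cite{LLPSU}, where $p_v^-$ and $p_v^+$ are the least and greatest values of $p$ on $N(v)$:
\[
p_t=0,\qquad p_s=1,\qquad p_v=\frac{p_v^+}{1+p_v^+-p_v^-}\quad(v\in V^\circ).
\]
Fix a solution in $[0,1]^V$, which exists by Brouwer's theorem. For inner $v$ we have $0<p_v<1$, since the value $0$ or $1$ would spread to all successors. Put
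\[
t_v=\frac{p_v}{1-p_v},\qquad \alpha_v=\frac{1-p_v^+}{1-p_v^-}\in[0,1],
\]
and let $t_v^\pm$ be the ratios corresponding to $p_v^\pm$. Note that $\alpha_v=0$ iff $s\in N(v)$. Direct substitution gives
\begin{equation}\label{eq:ratio}
t_v=1-\alpha_v+t_v^-,\qquad\text{and}\qquad t_v=\alpha_vt_v^+\ \text{ if }\alpha_v>0.
\end{equation}
We call $v$ \emph{flat} if $\alpha_v=1$, which means that $v$ and all its successors have the same ratio. If $v$ is not flat, then $p_v^-<p_v<p_v^+$.

As a tool, we need the Pipe theorem of~\cite{AMSTZ} for graphs with cycles. The upper bound is theirs. We prove both bounds and make no attempt to optimize the constant.

\begin{lemma}\label{lem:pipe}
For every inner $v$, we have $t_vB-O(1)\le T_v(B)\le t_vB$.
\end{lemma}

\begin{proof}
From any inner vertex, $s$ can be reached using only edges $(v,u)$ with $p_u=p_v^+$. Indeed, follow a path to $s$ up to its first vertex that is not flat, take such an edge there, which increases $p$, and repeat. Let $v^+$ be the successor of $v$ on a shortest path of this kind. Symmetrically, choose successors $v^-$ with $p_{v^-}=p_v^-$ that lead to $t$.

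Let $\varphi_v(x,y)=p_vy-(1-p_v)x$. For $x,y\ge0$ this is nondecreasing in $p_v$. For every $\beta$,
\begin{equation}\label{eq:phi}
\varphi_v(x,y)=p_v\,\varphi_{v^-}(x-\beta,y)+(1-p_v)\,\varphi_{v^+}(x,y-\beta).
\end{equation}

\emph{Upper bound.} Suppose $\varphi_v(x,y)<0$ at $\conf{v,x-1,y}$. Player~1 bids the largest $b$ with $\varphi_{v^-}(x-b,y)<0$, which satisfies $0\le b<x$, and moves to $v^-$ if he wins. By~\eqref{eq:phi} with $\beta=b+1$, we have $\varphi_{v^+}(x,y-b-1)<0$. So $\varphi$ remains negative also if he is outbid, and $s$ is never reached. Player~2 can win only finitely many biddings, after which the token goes to $t$. Now take $x=\fl{t_vy}+1$.

\emph{Lower bound.} Let $\pi=\prod_{v\in V^\circ}(1-p_v)$ and $C=|V|/\pi$. Define $c_s=c_t=0$ and $c_v=p_vC+(1-p_v)(c_{v^+}+1)$. Unrolling this along the path to $s$ gives $C-c_v\ge\pi C-|V|=0$.

We show, by induction on the number of turns, that $\varphi_v(x,y)\le c_v$ whenever Player~1 wins from $\conf{v,x-1,y}$. This is clear at $t$. At an inner vertex we may assume that his bid satisfies $b\le y$. He wins from $\conf{u,x-b-1,y}$ for some $u\in N(v)$, so
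\[
\varphi_{v^-}(x-b,y)\le\varphi_u(x-b,y)\le C.
\]
Moreover $\varphi_{v^+}(x,y-b-1)\le c_{v^+}$. This holds by induction if $b<y$, and because the left side is nonpositive if $b=y$. Thus $\varphi_{v^+}(x,y-b)\le c_{v^+}+1$, and~\eqref{eq:phi} gives $\varphi_v(x,y)\le c_v$. Now take $x=T_v(y)+1$.
\end{proof}

In particular the solution $p$ is unique. It is therefore definable over the real field, so all $t_v$ and $\alpha_v$ are algebraic. Also, the increment vectors $\Delta(B)=T(B+1)-T(B)$ range over a finite set $\mathcal D$.

\subsection{A Finite Description of Threshold Budgets}

\begin{definition}[Look-back sequences]
A sequence $F\colon\N\to Q$ over a finite alphabet is \emph{local} with \emph{speeds} $\alpha_1,\dots,\alpha_k\in(0,1)$ if there is a constant $C$ such that, for all large $n$, the letter $F(n)$ is a fixed function of the words
\[
F[n-C,\,n-1]\qquad\text{and}\qquad F[\fl{\alpha_in}-C,\ \fl{\alpha_in}+C]\quad(1\le i\le k).
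\]
A \emph{look-back sequence} is a letter-to-letter image of a local sequence. It is \emph{rational} if the speeds can be taken rational.
\end{definition}

Such a sequence is described by its speeds, finite tables and a finite initial segment. Appending a component that is determined by its own previous value and the current letter, such as $n\bmod K$, preserves locality.

Let $N^-(v)$ and $N^+(v)$ be the successors of $v$ of least and greatest ratio, and let $j_v(B)=\fl{\alpha_vB}$. Let $Z_B$ be the set of integer vectors $z$ with $|z_u-t_uB|\le C_1$ for all inner $u$. We choose $C_1$ so large that $T(B)+\mathcal D\subseteq Z_B$ for all $B$, and we set $z_t=0$ and $z_s=\infty$.

\begin{lemma}\label{lem:local}
There is $C_2$ such that, for all large $B$, the vector $T(B+1)$ is the greatest fixed point in $Z_B$ of the following map $\Psi_B$. If $\alpha_v=0$, then $\Psi_B(z)_v=B+1+\min_{u\in N^-(v)}z_u$. Otherwise,
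\[
\Psi_B(z)_v=\min_{\substack{j\le B\\ |j-j_v(B)|\le C_2}}\max\Big\{B-j+\min_{u\in N^-(v)}z_u,\ \max_{u\in N^+(v)}T_u(j)\Big\}.
\]
\end{lemma}

\begin{proof}
Write~\eqref{eq:T} at budget $B+1$, put $j=B-b$, and replace $T(B+1)$ by $z$. This gives the map
\[
\Phi_B(z)_v=\min_{-1\le j\le B}\max\Big\{B-j+\min_{u\in N(v)}z_u,\ T_v^+(j)\Big\}.
\]
A fixed point of $\Phi_B$ extends $T(0),\dots,T(B)$ to a solution of~\eqref{eq:T} on $[0,B+1]$. So $T(B+1)$ is the greatest fixed point, and it suffices to show that $\Phi_B=\Psi_B$ on $Z_B$.

For large $B$, the minimum of $z_u$ is attained in $N^-(v)$. If $\alpha_v=0$, only $j=-1$ gives a finite value. Otherwise, by Lemma~\ref{lem:pipe} and~\eqref{eq:ratio}, the two terms of the maximum are
\[
t_vB-(j-\alpha_vB)+O(1)\qquad\text{and}\qquad t_vB+t_v^+(j-\alpha_vB)+O(1).
\]
As $t_v^+>0$, every optimal $j$ is within $O(1)$ of $\alpha_vB$. Such $j$ are large, so the maximum $T_v^+(j)$ is attained in $N^+(v)$.
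\end{proof}

\begin{theorem}[Look-back theorem]\label{thm:lookback}
In every game, $\Delta$ is a look-back sequence whose speeds are the numbers $\alpha_v$ that lie in $(0,1)$. It is rational if all threshold ratios are rational.
\end{theorem}

\begin{proof}
Define the \emph{gaps}
\begin{align*}
\gamma^-_{v,u}(B)&=B-j_v(B)+T_u(B)-T_v(B)&&(u\in N^-(v)),\\
\gamma^+_{v,u}(B)&=T_u(j_v(B))-T_v(B)&&(u\in N^+(v),\ \alpha_v>0).
\end{align*}
They are bounded integers, by Lemma~\ref{lem:pipe} and~\eqref{eq:ratio}. Let $F(B)$ consist of $\Delta(B)$, the gaps at $B$, and the parities of $B$ and of all $j_v(B)$. We show that $F$ is local.

Let $0<\alpha_v<1$. The parity of $j_v(B)$ can be read from the letter $F(j_v(B))$. Comparing it with $F(B-1)$ gives $j_v(B)-j_v(B-1)\in\{0,1\}$. For $\alpha_v\in\{0,1\}$, this difference is constant. The gaps at $B$ now follow from the gaps at $B-1$, from $\Delta(B-1)$, and from the vectors $\Delta(j_v(B)-1)$ with $\alpha_v>0$.

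It remains to find $\Delta(B)$. Let $z=T(B)+d$ with $d\in\mathcal D$, and put $d_t=0$. If $\alpha_v=0$, then $\Psi_B(z)_v-T_v(B)=1+\min_u(\gamma^-_{v,u}(B)+d_u)$. Otherwise, writing $j=j_v(B)+\eta$, this difference equals
\[
\min_\eta\max\Big\{-\eta+\min_u\big(\gamma^-_{v,u}(B)+d_u\big),\ \max_u\big(\gamma^+_{v,u}(B)+T_u(j)-T_u(j_v(B))\big)\Big\}.
\]
Here $\eta$ ranges over $[-C_2,C_2]$, or over $[-C_2,0]$ if $v$ is flat. Each $T_u(j)-T_u(j_v(B))$ is a signed sum of increments in the window around $j_v(B)$, or just before $B$ if $v$ is flat. So the windows determine which $d\in\mathcal D$ give fixed points of $\Psi_B$. By Lemma~\ref{lem:local}, the greatest of them is $\Delta(B)$.
\end{proof}

\section{Universality of Threshold Budgets}\label{sec:universal}

We now turn look-back sequences into games. Let $A\subseteq\{1,2,\dots\}$. A vertex $v$ \emph{represents} $A$ if
\[
m_v(x)=x+\one_A(x)\quad\text{for all }x\ge1.
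\]
Equivalently, $T_v(n+1)=n-\one_A(n)$ for all $n\ge0$. It represents $A$ \emph{up to} $X$ if the displayed equation holds for $x\le X$.

\begin{theorem}[Universality theorem]\label{thm:main}
A set $A$ is represented by a vertex of a game with rational threshold ratios if and only if $\one_A$ is a rational look-back sequence. The game can be computed from a description of the sequence. One of its vertices has three successors, and the others have at most two.
\end{theorem}

The proof builds a few fixed vertices, then gates that operate on represented sets, and finally connects the gates in a feedback loop. We write $[u,u']$ for a new vertex with successors $u$ and $u'$. Three facts follow at once from~\eqref{eq:m}, for inner $u$ and $y\ge0$:
\begin{itemize}
\item[(a)] $m_{[t,u]}(x)=x+m_u(x)$.
\item[(b)] $y\le m_{[u,s]}(x)$ iff $y<x$ and $y\le m_u(x-y)$.
\item[(c)] If $m_v^\uparrow(x)\le m_v^\downarrow(x)+1$, then $m_v(x)=m_v^\uparrow(x)$.
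\end{itemize}

\subsection{Reference Vertices}

The vertex $e$ represents $\emptyset$, and $o=[t,s]$ has $m_o(x)=x-1$. We also need a vertex at which Player~1 can make up a larger deficit.

\begin{lemma}\label{lem:r}
There is a game with a vertex $r$ such that $m_r(x)=x+2$ for all $x\ge1$.
\end{lemma}

\begin{proof}
Let $\rho$ be the root of $\race(6,2)$, so $m_\rho(x)=2\cl{x/6}-1$. Add five vertices with the following successors and candidate values $\mu$.
\begin{center}
\begin{tabular}{cccccc}
vertex&$r$&$r_1$&$r_2$&$r_3$&$r_4$\\\midrule
successors&$r_1,r_2$&$r_3,r$&$r,\rho$&$t,r_4$&$t,r$\\
$\mu(x)$&$x+2$&$\fl{\frac{3x+5}2}$&$\fl{\frac{x+2}2}+\cl{\frac x6}$&$3x+2$&$2x+2$
\end{tabular}
\end{center}
In each case the first successor has the larger value. We check that $\mu$ solves~\eqref{eq:m}. For $r_3$ and $r_4$, this is (a).

At $r_1$, the two terms are $3(x-b)+2$ and $x+b+3$. Their average with weights $\frac14,\frac34$ is $(6x+11)/4$, so their minimum is at most $\mu_{r_1}(x)$. Equality holds for $b=\fl{(x-1)/2}$.

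At $r_2$, the terms are $x-b+2$ and $2\cl{x/6}+b$. Their sum is independent of $b$, and $b=\fl{(x+2)/2}-\cl{x/6}$, which lies in $[0,x-1]$, gives the optimum $\mu_{r_2}(x)$.

At $r$, we use $(2x+2)/3\le\mu_{r_2}(x)\le(2x+5)/3$. It suffices to check this for $x=1,\dots,6$, where the values are $2,3,3,4,4,5$. For $b=\fl{(x+1)/3}$, both $\mu_{r_1}(x-b)$ and $\mu_{r_2}(x)+b+1$ are at least $x+2$. On the other hand, $\mu_{r_1}(x-b)\ge x+3$ requires $3b\le x-1$, and then $\mu_{r_2}(x)+b+1\le x+7/3$.

Hence $m\le\mu$. Conversely, from $\conf{v,x-1,y}$ with $y\le\mu_v(x)$, Player~1 preserves this inequality by making a maximizing bid and moving to the first successor. If the token reaches $\rho$, he wins the race. Otherwise, once Player~2 has won her last bidding, the first successors lead to $t$.
\end{proof}

\begin{lemma}\label{lem:seed}
There is a game with a vertex $v_1$ that represents $\{1\}$.
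\end{lemma}

\begin{proof}
Let $w$ have three successors: $[t,o]$, with value $2x-1$; $[r,e]$, with value $x+1$ by~\eqref{eq:m}; and the root of $\race(4,2)$. Then $m_w^\uparrow(x)=\max\{2x-1,x+1\}$, and $m_w^\downarrow(x)=2\cl{x/4}-1$ lies between $x/2-1$ and $(x+1)/2$. In particular $m_w(1)=2$.

Let $x\ge2$. The bid $b=\fl{x/2}$ shows that $m_w(x)\ge x-1$. A value of at least $x+1$ would require $x-b\ge2$ and $2(x-b)-1\ge x+1$. But then $b\le x/2-1$ and $m_w^\downarrow(x)+b+1\le x+1/2$. So $m_w(x)\in\{x-1,x\}$. By (c), the vertex $v_1=[w,e]$ represents $\{1\}$.
\end{proof}

\begin{lemma}\label{lem:lines}
For every integer $q\ge1$ there are vertices $f_q$ and $g_q$ such that
\[
y\le m_{f_q}(x)\iff(q-1)y<(q+1)x,\qquad\qquad m_{g_q}(x)=\fl{qx/(q+1)}.
\]
\end{lemma}

\begin{proof}
For $g_q$, apply (a) to $e$ a total of $q-1$ times, reaching the value $qx$, and then apply (b). Take $f_1=t$. For the other $f_q$, we construct for all positive integers $a,c$ a vertex with $y\le m(x)\iff ay<cx$, by induction on $a+c$. If $a=c$, take $o$. If $a<c$, take $[t,u]$, where $u$ is the vertex for $(a,c-a)$. If $a>c$, take $[u,s]$, where $u$ is the vertex for $(a-c,c)$.
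\end{proof}

\subsection{Gates}

The second gate below is correct one step further than its inputs. This is what makes feedback possible.

\begin{lemma}\label{lem:gates}
Suppose that inner vertices $u_1,\dots,u_k$ represent $A_1,\dots,A_k$ up to $X\ge0$. By adding vertices in a way that depends neither on $X$ nor on the sets, we can obtain vertices that represent
\begin{enumerate}
\item[(i)] $A_1\cup A_2$, up to $X$;
\item[(ii)] $(A_1\cap\dots\cap A_k)+1$, up to $X+1$;
\item[(iii)] $\{Pj: j\ge1,\ qj\in A_1\}$, up to $X$, for any given integers $P>q\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i)} By (c), the vertex $[u_1,u_2]$ works.

\emph{(ii)} Put $h_0=r$ and $h_i=[h_{i-1},u_i]$. By induction on $i$,
\[
m_{h_i}(x)=x+1+\one_{A_1\cap\dots\cap A_i}(x)\qquad(x\le X),
\]
where the empty intersection contains all positive integers. Indeed, the bid $0$ gives this value, and a positive bid gives at most $m_{h_{i-1}}(x-1)\le x+1$. The bid $0$ also shows inductively that $m_{h_i}(1)\ge1$, even if $X=0$.

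Let $h=h_k$ and $A=A_1\cap\dots\cap A_k$. By monotonicity, $m_h(x)\ge x$ for all $x\le X+1$. For these $x$, therefore,
\[
m_{[h,o]}(x)=\max_{0\le b<x}\min\{m_h(x-b),\ x+b\}.
\]
The bid $0$ gives $x$. The bid $1$, available when $x\ge2$, gives $x+\one_A(x-1)$. Larger bids give at most $x$. So $[h,o]$ is as required.

\emph{(iii)} It suffices to treat $P=q+1$, since we can compose the gates for $q,q+1,\dots,P-1$. Write $u=u_1$ and $A=A_1$, and put $w=[f_q,u]$ and $v=[w,g_q]$. We claim that, for $x\le X$ and $y\ge0$,
\begin{equation}\label{eq:w}
y\le m_w(x)\iff 2qy<(q+1)\big(2x+1+\one_A(x)\big).
\end{equation}
Both successors of $w$ have value at least $x$. So for $y\le x$, both sides hold. For $y=x+1$, the bid $0$ is best, and both sides say that $x\in A$ or $q-1<2x$.

Now let $y\ge x+2$. As $m_u(x)\le x+1$, Player~1 needs a bid $b$ with $y\le m_{f_q}(x-b)$ and $y\le m_u(x)+b+1$. The least bid meeting the second condition is $b=y-x-1-\one_A(x)\ge0$. For this bid, the first condition reads $(q-1)y<(q+1)(x-b)$. This inequality forces $b<x$, and it rearranges to the right side of~\eqref{eq:w}. The claim follows.

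Write $x=(q+1)\kappa-\delta$ with $0\le\delta\le q$. Then $m_{g_q}(x)=x-\kappa<m_w(x)$. At $v$, against $y=x+\sigma$ with $\sigma\ge0$, Player~1 must thus bid at least $\kappa+\sigma-1$, and this bid is best. Put $x'=x-\kappa-\sigma+1$. Substituting $x'$ and $y$ in~\eqref{eq:w}, we find that $x+\sigma\le m_v(x)$ iff
\[
x'\ge1\qquad\text{and}\qquad(4q+2)\sigma+2\delta<(q+1)\big(3+\one_A(x')\big).
\]
This always holds for $\sigma=0$ and never for $\sigma=2$. For $\sigma=1$, it holds iff $\delta=0$ and $x'\in A$, that is, iff $x=(q+1)\kappa$ and $q\kappa\in A$.
\end{proof}

\subsection{Closing the Loop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $v$ represents $A$ in a game with rational ratios. Then $\one_A(n)=\one_A(n-1)+1-\Delta_v(n)$ for $n\ge1$. So we can append $\one_A$ to the local sequence of Theorem~\ref{thm:lookback}.

Conversely, let $\one_A$ be an image of a local sequence $F$ with window size $C$ and speeds $\alpha_i=q_i/P_i$. We first adapt $F$ to the gates. Choose $D$ with $D\ge\alpha_i(D+1)+q_i+C$ for all $i$, and with $D\ge C$. Let $K=\prod_iP_i$, and let the rule for $F$ be valid from $n_0$ on. Padding $F$ with a dummy letter at negative positions, put
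\[
G(n)=\big(\min\{n,n_0\},\ n\bmod K,\ F[n-D,\,n+D]\big).
\]
Then there is a function $\tau$ such that
\begin{equation}\label{eq:normal}
G(n+1)=\tau\big(G(n),\,G(q_1\fl{n/P_1}),\dots,G(q_k\fl{n/P_k})\big)\qquad(n\ge0).
\end{equation}
For $n<n_0$ this is clear, as $G(n)$ identifies $n$. For $n\ge n_0$, the only new letter is $F(n+D+1)$. Its $i$-th window is centered at $\fl{\alpha_i(n+D+1)}$. This position exceeds $q_i\fl{n/P_i}$ by an amount in $[0,D-C]$ that is determined by $n\bmod K$. So all the windows can be read from the arguments of $\tau$.

For each letter $a$ of $G$, define
\[
A_a=\{n\ge1:G(n)=a\},\qquad E_{i,a}=\{n\ge1:G(q_i\fl{n/P_i})=a\}.
\]
The set $E_{i,a}$ is the union of the translates of $\{P_ij:j\ge1,\ q_ij\in A_a\}$ by $0,\dots,P_i-1$, together with $\{1,\dots,P_i-1\}$ if $a=G(0)$. By~\eqref{eq:normal},
\begin{equation}\label{eq:sets}
A_a=I_a\cup\bigcup_{\tau(a_0,\dots,a_k)=a}\big((A_{a_0}\cap E_{1,a_1}\cap\dots\cap E_{k,a_k})+1\big),
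\end{equation}
where $I_a=\{1\}$ if $a=G(1)$, and $I_a=\emptyset$ otherwise.

Create a vertex $u_a$ for each $a$. From these vertices, $e$ and $v_1$, use Lemma~\ref{lem:gates} to build vertices for the sets $E_{i,a}$, and then a vertex $u'_a$ for the right side of~\eqref{eq:sets}. Give $u_a$ the successors $u'_a$ and $e$, which makes it a union gate. Every new vertex has a path to one of $e$, $o$ and $r$, so this is a game.

We show by induction on $X$ that every $u_a$ represents $A_a$ up to $X$. The case $X=0$ is vacuous. If the claim holds for $X$, then the vertices for the sets $E_{i,a}$ are correct up to $X$. By Lemma~\ref{lem:gates}(ii), the vertices for the shifted intersections in~\eqref{eq:sets} are correct up to $X+1$. By Lemma~\ref{lem:gates}(i), so are the vertices $u_a$.

Finally, $A$ is a union of sets $A_a$, so further union gates represent it. The formulas above show that each inner vertex has $m(x)=cx+O(1)$ for a rational $c>0$. By Lemma~\ref{lem:pipe}, its ratio is $1/c$. The only vertex with three successors is the one in Lemma~\ref{lem:seed}.
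\end{proof}

\begin{remark}[Games can last linearly long]
Consider the loop $u=[v_1,d]$, $d=[h,o]$, $h=[r,u]$. The same induction shows that $u$ represents all positive integers, so $T_u(n+1)=n-1$ for $n\ge1$. Start from $\conf{u,n-1,n+1}$ with $n\ge2$, and let Player~2 bid $0$, $0$, $1$. To keep winning, Player~1 must bid $0$ and move to $d$, then bid $1$ and move to $h$, and then bid $0$. Player~2 now moves to $\conf{u,n-2,n}$. Thus he needs at least $3(n-1)$ turns, which refutes the logarithmic bound conjectured in~\cite{AMSTZ}.
\end{remark}

\section{Limits of Closed-form Solutions}

In this section we derive the negative consequences of universality. A \emph{generalized polynomial} is a function built from the variable and real constants by sums, products and floors. All the closed forms in~\cite{AMSTZ} are of this kind.

\begin{corollary}
There is a game with a vertex $v$ such that no generalized polynomial agrees with $T_v(B)$ for all large $B$.
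\end{corollary}

\begin{proof}
A number $n\ge2$ is a power of two iff it is even and $n/2$ is a power of two. So by Theorem~\ref{thm:main}, some vertex $v$ represents the powers of two, and $T_v(n+1)-n+1$ vanishes exactly on them. Konieczny~\cite{Kon} proved that no generalized polynomial on $\N$ has this zero set. Finitely many exceptions do not help, since the indicator of a point $c$ is the generalized polynomial $\fl{1-\{\sqrt2(n-c)\}}$, where braces denote the fractional part.
\end{proof}

Next we consider deterministic Turing machines that run forever on an initially blank two-way tape and have a distinguished \emph{alarm} state.

\begin{theorem}[Simulation theorem]\label{thm:TM}
From a machine $M$ one can compute a game and a vertex $v$ such that, for all $B\ge1$,
\[
T_v(B)=\begin{cases}B-2&\text{if $B=3^{L+1}$ and $M$ is in the alarm state at time $L\ge0$,}\\ B-1&\text{otherwise.}\end{cases}
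\]
\end{theorem}

\begin{proof}
Write the state of $M$ into the scanned cell. Then the content of cell $i$ at time $L+1$ is a function of the cells $i-1,i,i+1$ at time $L$, and at time $L$ all cells with $|i|>L$ are blank.

Call $[3^L,3^{L+1})$ \emph{level} $L$, and call $\fl{n/3}$ the \emph{parent} of $n\ge3$. On level $0$, declare $2$ \emph{live} and $1$ not. Declare $n\ge3$ live if its parent is live and either $3\mid n$ or the parent is the last position of its level. The last position of each level is live, and level $L$ has $2L+1$ live positions. Number them from $0$, and let the $i$-th hold the content of cell $i-L$ at time $L$.

For $n\ge1$, let $F(n)$ record
\begin{itemize}
\item $n\bmod3$, whether $n$ is live, and whether it is last in its level;
\item the contents of the three most recent live positions up to $n$ in its level, padded with blanks;
\item whether the alarm state has appeared in the level so far.
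\end{itemize}
We claim that $F(n)$ is determined by $F(n-1)$ and $F(\fl{n/3})$ for $n\ge3$. A position is last iff it is $2$ modulo $3$ and its parent is last, so the first item is determined, and so is the start of a level.

The content of the $i$-th live position of level $L+1$ depends on the live positions $i-2,i-1,i$ of level $L$, with missing ones read as blank. For $i\le2L$, these are the three contents recorded at its parent. For $i=2L+1$ and $i=2L+2$, the parent is last, and we shift one or two blanks into its record. The remaining information is updated from $F(n-1)$.

So $F$ is local with speed $1/3$. Apply Theorem~\ref{thm:main} to the set of last positions $3^{L+1}-1$ of the levels that contain the alarm state.
\end{proof}

\begin{corollary}
Given a game and an inner vertex $v$:
\begin{enumerate}
\item deciding whether $T_v(B)=B-1$ for all $B\ge1$ is $\Pi^0_1$-complete;
\item deciding whether $T_v$ is eventually periodic is $\Sigma^0_2$-complete.
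\end{enumerate}
Moreover, when $T_v$ is eventually periodic, no computable function of $|V|$ bounds the budget at which periodicity starts.
\end{corollary}

\begin{proof}
Thresholds are computable, which gives membership in both classes. In Theorem~\ref{thm:TM}, the first property holds iff the alarm never occurs. The exceptional budgets have density zero, so the second holds iff the alarm occurs finitely often. These two properties of machines are $\Pi^0_1$-complete and $\Sigma^0_2$-complete, respectively.

For the last claim, let $M$ raise the alarm once, when a given computation halts, and never otherwise. Then $T_v$ is eventually periodic. If the alarm occurs at time $L$, periodicity starts only after budget $3^{L+1}$. A computable bound would thus decide the halting problem.
\end{proof}

\section{Algorithms and Hardness for a Fixed Game}

We finally ask how hard it is to evaluate a single threshold function. The game is fixed, and the input is $B$, written in binary.

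\begin{theorem}\label{thm:algo}
For every game, $T(B)$ can be computed in space $O(\log^2B)$. If the game has no flat vertex, as is the case for $\TOW(n)$, then $T(B)$ can be computed in time polynomial in $\log B$.
\end{theorem}

\begin{proof}
We tabulate the values for small budgets and use Lemma~\ref{lem:local} for the others. The numbers $t_v$ and $\alpha_v$ are fixed and algebraic. So the bounded set $Z_B$ and the positions $j_v(B)$ are computable in time polynomial, and space linear, in $\log B$.

To compute $T(B)$, run through $B'=0,\dots,B$ and keep the last $C_2+1$ vectors $T(B')$. These suffice for the flat vertices. The other vertices need values $T(j)$ with $j\le\theta B$, for a fixed $\theta<1$, and we obtain these by recursive calls. The recursion has depth $O(\log B)$, and each call stores $O(\log B)$ bits.

Without flat vertices, only the recursive calls are needed. The additive errors in their arguments form a geometric series. So every argument is within $O(1)$ of $B\prod_v\alpha_v^{k_v}$, where $v$ ranges over the vertices with $\alpha_v>0$ and $k_v=O(\log B)$. There are polynomially many such arguments, and we store the value of each.

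In $\TOW(n)$, each successor of a flat vertex is inner and has a successor of its own ratio. Having only two successors, it is flat too. Flatness would therefore spread to the ends of the path, which is impossible.
\end{proof}

\begin{theorem}\label{thm:pspace}
There is a game with a vertex $v$ such that $\{B:T_v(B)=B-2\}$ is PSPACE-complete.
\end{theorem}

\begin{proof}
Membership follows from Theorem~\ref{thm:algo}. For hardness, we evaluate a quantified Boolean formula by polynomially many passes over an exponentially long tape, in the spirit of vector machines~\cite{PS}. We then run all such programs inside one local sequence.

\emph{Programs.} A tape is a word of cells. A cell is \emph{dead}, or it is \emph{live} and holds three bits $(z,c,f)$. The initial tape is one live cell $(0,0,1)$. Number the live cells from $0$. There are nine instructions, which act on the live cells as follows.
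\begin{itemize}
\item \textsf{idle} and \textsf{split} change no bits.
\item \textsf{first} sets $z$ in cell $j$ to $j\bmod2$.
\item \textsf{next} sets $z$ in cell $j$ to the parity of the number of $i\in[1,j]$ such that the old $z$-bits of cells $i-1$ and $i$ are $1$ and $0$.
\item \textsf{pos} sets $c:=c\vee z$, and \textsf{neg} sets $c:=c\vee\neg z$.
\item \textsf{close} sets $f:=f\wedge c$ and then $c:=0$.
\item \textsf{exists} and \textsf{forall} kill the even-numbered cells. Each odd-numbered cell replaces $f$ by its disjunction, respectively conjunction, with the $f$-bit of the preceding live cell.
\end{itemize}
After an instruction, every cell is replaced by nine cells. The first is the cell itself. The second is a copy if the instruction was \textsf{split}, and is dead otherwise. The other seven are dead. Each instruction can be carried out by a finite-state scan from left to right.

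Take a quantified formula with a CNF matrix and variables $z_{k-1},\dots,z_0$, where $z_0$ is innermost. After $k$ \textsf{split} instructions there are $2^k$ live cells, and we view cell $j$ as the assignment given by the binary digits of $j$. The instruction \textsf{first} loads digit $0$ into $z$. If $z$ holds digit $i$, then \textsf{next} loads $\fl{j/2^{i+1}}\bmod2$, which is digit $i+1$.

For each clause, we step through the digits in this way, apply \textsf{pos} or \textsf{neg} for its literals, and apply \textsf{close}. We then apply the $k$ quantifiers, innermost first. This program has polynomial length. It leaves one live cell, whose $f$-bit is the value of the formula.

\emph{One sequence for all programs.} Identify the instructions with the base-$9$ digits. For $n\ge9$, let $L=\fl{\log_9n}$ be its \emph{level}. Write $L=\ell+d$, where $\ell$ is a power of two and $0\le d<\ell$. Let $N=\fl{n/9^d}$, and let $N_0,N_1,\dots$ be the base-$9$ digits of $N$, least significant first. The $9^d$ positions with the same $L$ and $N$ form a \emph{block}. We store in this block the tape produced by the program $N_0,\dots,N_{d-1}$.

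Let $F(n)$ record
\begin{enumerate}
\item $n\bmod9$, and whether $d=0$;
\item whether $n$ is first in its level, and whether it is first in its block;
\item the digit $N_d$;
\item the number of \emph{wraps} so far in the level, capped at $8$, where a wrap is a change of the digit in item~3 from $8$ to $0$;
\item the cell stored at $n$ and, if $d\ge1$, the state of the scan that produces it;
\item whether a live cell with $f=1$ has occurred so far in the block.
\end{enumerate}
We check that $F$ is local with speed $1/9$. A large $n$ is first in its level iff $9\mid n$ and $n/9$ is first in its level. Along a level, $N$ runs through $[9^\ell,9^{\ell+1})$, so there are $8\cdot9^{\ell-d-1}-1$ wraps. This number is $7$ if $d=\ell-1$, and is greater than $8$ otherwise. So $F(n-1)$ tells us whether a new level has $d=0$. If $d=0$, the block is a single position, it holds the initial cell, and $N_0=n\bmod9$.

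If $d\ge1$, the parent $\fl{n/9}$ has the same $\ell$ and $N$, and it records $N_{d-1}$. The position $n$ is first in its block iff $9\mid n$ and its parent is first in its block. The digit $N_d$ starts the level at $0$, and it increases modulo $9$ exactly when the digit recorded at the parent wraps. The scan for the instruction $N_{d-1}$ restarts with each block and reads a new cell from the parent whenever $9\mid n$. This gives item~5. Items~4 and~6 are updated from $F(n-1)$.

Let $A$ be the set of $n\ge9$ at which item~6 holds, and let $v$ represent $A$. Given a formula, pad its program with \textsf{idle} to $a_0,\dots,a_{\ell-2}$, where $\ell$ is a power of two. Put
\[
N=9^\ell+\sum_ia_i9^i,\qquad B=(N+1)\,9^{\ell-1}.
\]
Then $B-1$ is the last position of the block that holds the final tape. Hence the formula is true iff $B-1\in A$, that is, iff $T_v(B)=B-2$. The number $B$ has $O(\ell)$ digits and is computable in polynomial time.
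\end{proof}

\section{Conclusion}

On graphs with cycles, the periodicity of threshold budgets is replaced by a finite rule that looks back at fixed fractions of the budget. Every such rule with rational speeds occurs in some game. As a result, there is no general closed form for thresholds, no test for periodicity, and, unless $\mathrm{P}=\mathrm{PSPACE}$, no efficient way to evaluate them even on one fixed graph.

Several questions remain open. Our converse covers rational speeds and thresholds that take the values $B-1$ and $B-2$. We do not know which irrational speeds, or which larger deviations, can be realized. Our games are directed, and the undirected case may be tamer. In particular, the thresholds of $\TOW(4)$ have a finite description and a polynomial-time algorithm, but we do not know whether they have a closed form.

\end{document}
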